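\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PPi}{\boldsymbol{\Pi}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}

\title{A short proof of the effective Ehrenpreis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Any two closed hyperbolic surfaces have finite covers at Teichm\"uller
distance at most $\epsilon$ whose degrees are bounded by a power of
$1/\epsilon$. This is Luo's effective form of the Ehrenpreis conjecture, which
was settled by Kahn and Markovi\'c. In both works most of the effort goes into
the good pants homology. We replace that theory by a short argument. We slide
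the two halves of a closed geodesic in $M$ onto the reversed geodesic, and we
record the motion by a $1$-cocycle on $T^1M\times T^1M$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}
For closed Riemann surfaces $S_1,S_2$ of the same genus, let $d_T(S_1,S_2)$ be
the least value of $\log K$ for which there is a $K$-quasiconformal
homeomorphism $S_1\to S_2$. Kahn and Markovi\'c \cite{KM2} proved the
Ehrenpreis conjecture: two closed hyperbolic surfaces have finite covers at
arbitrarily small distance. Luo \cite{Luo} bounded the degrees of these covers.
We give a new proof of that bound.

\begin{theorem}[Effective Ehrenpreis, \cite{Luo}]\label{main}
For each pair $M,N$ of closed hyperbolic Riemann surfaces there are
$k,\epsilon_0>0$ with the following property. If $0<\epsilon\le\epsilon_0$,
then $M$ and $N$ have covers $M_\epsilon$ and $N_\epsilon$, of degree at most
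$\epsilon^{-k}$, with $d_T(M_\epsilon,N_\epsilon)\le\epsilon$.
\end{theorem}

Apart from textbook facts, we quote two published results: a criterion for
quasiconformal closeness (Theorem~\ref{criterion}) and a count of
orthogeodesics (Theorem~\ref{counting}). Both are also quoted in \cite{Luo},
and neither involves pants homology. Luo shows in addition that the degrees
must grow at least polynomially for certain arithmetic pairs. That is a
separate argument, which we do not revisit.

\subsection{Good covers}
A curve $C$ of a pants decomposition has a half-length $\mathbf{hl}(C)$. On
each side of $C$, the two seams of the adjacent pants end at antipodal points.
These define one point of $\R/\mathbf{hl}(C)\Z$, called the \emph{foot}. The
reduced twist $\mathbf s(C)\in\R/\mathbf{hl}(C)\Z$ is the displacement from the
left foot to the right foot.

\begin{definition}
A pants decomposition is \emph{$(\epsilon,R)$-good} if each of its curves has
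$|\mathbf{hl}(C)-R|<\epsilon$ and $|\mathbf s(C)-1|<\epsilon/R$. It is
\emph{$R$-perfect} if each has $\mathbf{hl}(C)=R$ and $\mathbf s(C)=1$.
\end{definition}

The body of the paper proves the next theorem. It is \cite[Theorem 3]{Luo},
with $e^{10R}$ in place of $e^{50R}$.

\begin{theorem}\label{covers}
Every closed hyperbolic Riemann surface $M$ has constants $q_M,R_M>0$ such
that, for $R\ge R_M$ and $\epsilon\ge e^{-q_MR}$, some cover of $M$ of degree
at most $e^{10R}$ has an $(\epsilon,R)$-good pants decomposition.
\end{theorem}

\subsection{Comparing two good covers}
The following result is proved in \cite{KM1}. We state it as in
\cite[Theorem 2.1]{KM2}.

\begin{theorem}[Kahn--Markovi\'c]\label{criterion}
There are absolute constants $\hat\epsilon,\hat R>0$ such that, for
$0<\epsilon<\hat\epsilon$ and $R>\hat R$, every closed surface with an
$(\epsilon,R)$-good pants decomposition admits a
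$\frac{\hat\epsilon+\epsilon}{\hat\epsilon-\epsilon}$-quasiconformal map onto a
surface with an $R$-perfect one.
\end{theorem}

Surfaces with an $R$-perfect decomposition all cover one orbifold $O_R$. To see
this, divide the pair of pants with three cuffs of length $2R$ by its six
orientation-preserving isometries. The quotient is a disc with cone points of
orders $2$ and $3$. Its boundary is $\R/R\Z$, with the foot at $0$, and every
gluing with twist $1$ induces the involution $t\mapsto1-t$ of this circle.
Folding the boundary by the involution gives $O_R$. It is a sphere with cone
points of orders $2,2,2,3$, so $\chi(O_R)=-1/6$.

\subsection{Proof of Theorem \ref{main}}
Put $a=\min\{q_M,q_N\}$ and $R=2a^{-1}\log(1/\epsilon)$, with $\epsilon$ small.
Theorem~\ref{covers} gives covers $M_0\to M$ and $N_0\to N$ of degree at most
$e^{10R}$ with $(\epsilon^2,R)$-good decompositions. By
Theorem~\ref{criterion} they admit $(1+O(\epsilon^2))$-quasiconformal maps onto
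covers $M_0',N_0'$ of $O_R$. Intersect the corresponding subgroups of
$\pi_1(O_R)$. This gives a common cover of $M_0'$ and $N_0'$, of degree at most
$6|\chi(N_0)|$ over $M_0'$ and at most $6|\chi(M_0)|$ over $N_0'$. Pull it back
to covers $M_\epsilon\to M_0$ and $N_\epsilon\to N_0$. Then
$d_T(M_\epsilon,N_\epsilon)=O(\epsilon^2)\le\epsilon$, and the degrees over $M$
and $N$ are $O(e^{20R})=O(\epsilon^{-40/a})$. So we may take $k=41/a$. \qed

\subsection{Outline of the paper}
The cover in Theorem~\ref{covers} is glued from immersed pairs of pants. If we
take every good pair of pants once, the two sides of each closed geodesic
receive almost the same number. The difficulty is to make these numbers equal
by a small change of weights with small denominators.

\begin{enumerate}
\item Section~\ref{sec:cover} reduces Theorem~\ref{covers} to a Correction
Theorem, which provides this change.
\item Section~\ref{sec:prelim} contains three elementary lemmas.
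\item Section~\ref{sec:proof} proves the Correction Theorem.
\end{enumerate}

Here is the idea of the last step. Write $\sim$ for equality modulo boundaries
of good pants. Cut a closed geodesic $\gamma$ into halves $A,B$ at a pair $v$
of antipodal tangent vectors, and join the two points by a third arc $C_v$. One
pair of pants gives $[AB]\sim[A\bar C_v]+[C_vB]$. Comparing this relation for
nearby pairs $v,w$ shows that $[A\bar C_w]-[A\bar C_v]$ is independent of $A$
up to $\sim$. It therefore defines a $1$-cocycle $\theta$ on
$T^1M\times T^1M$. Sliding the halves of $\gamma$ onto those of $\bar\gamma$
gives $2\gamma\sim\theta(\lambda_\gamma)$, for a loop $\lambda_\gamma$ whose
rational homology class depends linearly on that of $\gamma$. Hence a fixed
multiple of every null-homologous sum of good curves bounds good pants.

The use of immersed pants to build covers goes back to Bowen \cite{Bowen}. The
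overall strategy, third connections and the use of random choices in the
correction are due to Kahn and Markovi\'c \cite{KM1,KM2}. Our
Lemma~\ref{edge} is the simplest case of their Geometric Square Lemma. Liu and
Markovi\'c \cite{LM} related good pants homology in dimension three to the
homology of the frame bundle. The deduction of Theorem~\ref{main} above and the
plan of Section~\ref{sec:cover} follow \cite{Luo}, except that we control
denominators by Maurey's empirical method \cite{Pisier}.

What is new, as far as we know, is the cocycle $\theta$ together with the
sliding argument. They take the place of the semirandom calculus, the
replacement map, the itemization and triangle lemmas, and the passage through
group homology in \cite[Sections 4--7]{Luo}, and of the corresponding parts of
\cite{KM2}.

\section{Building a good cover}\label{sec:cover}
In this section we deduce Theorem~\ref{covers} from the Correction Theorem.
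From now on $M$ is fixed and has genus $g$, the number $R$ is large in terms of
$M$, and all implied constants depend only on $M$.

\subsection{Counting orthogeodesics}
The following consequence of exponential mixing is \cite[Theorem 11.3]{KM2}, in
the form recalled in \cite[Subsection 2.2]{Luo}.

\begin{theorem}[Kahn--Markovi\'c]\label{counting}
There are $q,c_M>0$, depending only on $M$, with the following property. Let
$L$ be large, put $\delta=e^{-qL}$, and take two geodesic segments of length
$\delta^2$, each with a chosen side. The number of orthogeodesics that join the
chosen sides and have length in $[L,L+\delta^2]$ is
$c_M\delta^6e^L(1+O(\delta))$.
\end{theorem}

This number is a positive integer, so $q\le1/6$. We set
\[
q_M=q/50,\qquad \epsilon=e^{-q_MR},\qquad \eta=\epsilon^2 .
\]
It suffices to prove Theorem~\ref{covers} for this $\epsilon$. Note that
$\epsilon\ge e^{-R/300}$, and that any fixed power of $R$ is
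$o(\epsilon^{-1})$.

\begin{corollary}\label{convex}
Take two unit speed geodesics $\R\to M$, each with a chosen side. Give an
orthogeodesic between these sides the coordinates $(t_1,t_2,w)$, where
$t_1,t_2$ are the parameters of its ends and $w$ is its length. If
$\Omega\subset\R^2\times[R-3,R+3]$ is convex and has diameter $O(R)$, then the
number of orthogeodesics with coordinates in $\Omega$ is
\[
c_M\int_\Omega e^w\,dt_1\,dt_2\,dw+O(\epsilon^{40}e^R).
\]
\end{corollary}

\begin{proof}
Cut the slab into layers $L\le w\le L+e^{-2qL}$, and cut each layer into cubes.
Theorem~\ref{counting} applies to each cube with relative error $O(e^{-qR})$.
The volume of $\Omega$ is $O(R^2)$, and the cubes meeting $\partial\Omega$ have
total volume $O(R^2e^{-2qR})$. So the error is $O(R^2\epsilon^{50}e^R)$.
\end{proof}

\subsection{Good pants and their feet}
A \emph{good curve} is an oriented closed geodesic in $M$, possibly not
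primitive, whose half-length $l$ satisfies $|l-R|<\epsilon$. The set $\Gamma$
of good curves has $O(e^{2R})$ elements. No curve $\gamma$ equals its reverse
$\bar\gamma$. We impose $\bar\gamma=-\gamma$ in the group $\Z\Gamma$ of
multi-curves, and we fix a basis by choosing one curve from each such pair.

An \emph{immersed pair of pants} is a hyperbolic pair of pants with geodesic
boundary, together with an orientation-preserving local isometry to $M$, taken
up to isomorphism. Its automorphisms act freely and its Euler characteristic is
$-1$, so it has no nontrivial automorphism. Its cuffs are oriented so that the
pants lie on their left. It is \emph{good} if all three cuffs are good. Let
$\PPi$ be the set of good pants, and let $\partial:\Z\PPi\to\Z\Gamma$ take the
sum of the cuffs. The norms $\|\cdot\|_p$ on these groups are the $\ell^p$
norms of the coefficients.

Parametrize a closed geodesic $\gamma$ by $\R/2l\Z$. By \emph{pants on
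$\gamma$} we mean an immersed pair of pants together with an identification,
over $M$, of one oriented cuff with this circle. If $\gamma$ is the $d$-th
power of a primitive curve, then each cuff equal to $\gamma$ has $d$
identifications. For good curves $d=O(R)$.

Pants on $\gamma$ contain a unique simple orthogeodesic from the marked cuff to
itself, the \emph{third connection}. Let $w$ be its length, and let $s_1,s_2$
be the lengths of the arcs into which it cuts the circle. The seams end at the
midpoints of these arcs. Together with the third connection they cut the pants
into four right-angled pentagons, so the other two cuffs have half-lengths
$l_1,l_2$ given by
\begin{equation}\label{pentagon}
\cosh l_i=\sinh(s_i/2)\sinh(w/2).
\end{equation}
Conversely, take an orthogeodesic from the left of $\gamma$ to the left of
$\gamma$ for which both right-hand sides exceed $1$. The four pentagons then
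exist and form a pair of pants, with the circle and the orthogeodesic as a
spine. The map of this spine to $M$ extends uniquely to a local isometry, by
developing. So pants on $\gamma$ correspond bijectively to such unoriented
orthogeodesics. When $s_i,w=R+O(1)$, equation \eqref{pentagon} gives
\begin{equation}\label{cuff}
2l_i=s_i+w-\log4+O(e^{-R}).
\end{equation}

\begin{proposition}\label{feet}
Let $\gamma$ be a good curve of half-length $l$. There is a number
$\rho\asymp\epsilon^2e^R$, depending only on $M$, $R$ and $l$, such that for
every interval $I\subset\R/l\Z$ the number of good pants on $\gamma$ with foot
in $I$ is $\rho|I|+O(\epsilon^{40}e^R)$.
\end{proposition}

\begin{proof}
We may assume $I\subset[0,l)$. A third connection has exactly one orientation
in which it leaves $\gamma$ at a time $t$ and returns at a time $t+s$ with
$0<s<2l$ and $t+s/2\in[0,l)$. The foot is then $t+s/2$. For good pants,
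\eqref{pentagon} forces $s,w=R+O(1)$. By \eqref{cuff}, goodness is therefore
equivalent to
\[
|s+w-\log4-2R|<2\epsilon,\qquad |2l-s+w-\log4-2R|<2\epsilon,
\]
up to changing the right-hand sides by $O(e^{-R})$. These inequalities define a
square $\Omega_l$ of area $8\epsilon^2$, on which $w=R+\log4+O(\epsilon)$. Put
$\rho=c_M\int_{\Omega_l}e^w\,ds\,dw$. The set of coordinates that we must count
lies between two parallelepipeds, and on both of them the integral of $c_Me^w$
is $\rho|I|+O(R)$. Apply Corollary~\ref{convex} to these two.
\end{proof}

\subsection{The Correction Theorem}
The next theorem is proved in Section~\ref{sec:proof}. It plays the role of the
Good Pants Homology Theorem of \cite{Luo}.

\begin{theorem}[Correction]\label{correction}
Let $\nu\in\Z\Gamma$ vanish in $H_1(M,\Z)$. There is a random element
$\beta\in\Z\PPi$, taking finitely many values, such that
\begin{enumerate}
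\item $\partial\beta=(4g-4)\nu$ for every outcome;
\item $\|\beta\|_1\le\epsilon^{-7}e^{2R}\|\nu\|_\infty$ for every outcome;
\item $\E|\beta(\Pi)|\le\epsilon^{-26}e^{-R}\|\nu\|_\infty$ for every
$\Pi\in\PPi$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{covers}}
Let $\mu_1$ be the sum of all good pants, and put $\nu=\partial\mu_1$. This
multi-curve is null-homologous. The curves $\gamma$ and $\bar\gamma$ have the
same $\rho$, so Proposition~\ref{feet} gives
$\|\nu\|_\infty=O(\epsilon^{40}e^R)$. Theorem~\ref{correction} then provides
$\beta$ with $\|\beta\|_1\le e^{3R}$ and
$\|\E\beta\|_\infty=O(\epsilon^{14})$.

Take $T=\lceil e^{7R}\rceil$ independent copies $\beta_1,\dots,\beta_T$ of
$\beta$. Then
\[
\E\Big\|\frac1T\sum_i\beta_i-\E\beta\Big\|_2^2\le\frac1T\,\E\|\beta\|_2^2\le e^{-R}.
\]
So some outcome has $\|\frac1T\sum_i\beta_i\|_\infty=O(\epsilon^{14})$. Fix it,
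put $T'=(4g-4)T$, and define
\[
\mu=T'\mu_1-\sum_i\beta_i\in\Z\PPi .
\]
Then $\partial\mu=0$, and every coefficient of $\mu$ is
$T'(1+O(\epsilon^{14}))$, hence positive.

Take $\mu(\Pi)$ copies of each $\Pi$. Let $\gamma$ be a good curve, the $d$-th
power of a primitive one. For each cuff equal to $\gamma$, share the copies as
evenly as possible among its $d$ identifications with the circle. Each of the
good pants on $\gamma$ then occurs $(T'/d)(1+O(\epsilon^{14}))$ times. By
Proposition~\ref{feet}, the number of their feet in any interval $I$ is
\[
\frac{T'\rho}{d}\big(|I|+O(R\epsilon^{14})\big).
\]
The same holds for the pants on $\bar\gamma$, which lie on the right of
$\gamma$. The two totals are equal because $\partial\mu=0$. List the left feet
in order around $\R/l\Z$ starting from $0$, and the right feet starting from
$1$. Glue the $j$-th cuff on the left to the $j$-th cuff on the right. Their
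feet are at $jd/(T'\rho)$ and $1+jd/(T'\rho)$, up to $O(R\epsilon^{14})$. So
the twist differs from $1$ by less than $\epsilon/R$.

Do this for every pair $\gamma,\bar\gamma$. We obtain a closed hyperbolic
surface with a local isometry to $M$. Any of its components is a cover of $M$
with an $(\epsilon,R)$-good pants decomposition. By area, its degree is at most
the number of pants used. Proposition~\ref{feet} gives
$\#\PPi=O(R\epsilon^2e^{3R})$, so this number is
$O(R\epsilon^2e^{10R})\le e^{10R}$. \qed

\section{Preliminaries on arcs and small triangles}\label{sec:prelim}
This section collects the three lemmas needed for Theorem~\ref{correction}.
Give $X=T^1M$ the Sasaki metric and $Y=X\times X$ the product metric. For
$x\in X$, let $ix$ be the vector $x$ turned to the left through a right angle.

\subsection{Pants from three arcs}
An \emph{arc} is a path in $X$ that follows the geodesic flow, apart from at
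most one jump of size at most $2\eta$. Its length is its duration. It
\emph{goes from $x$ to $y$} if its ends are within $20\eta$ of $x$ and $y$. We
also regard arcs as paths in $M$, and we close all gaps of size $O(\eta)$ by
shortest segments. A bar denotes reversal, and square brackets denote the
closed geodesic freely homotopic to a loop.

\begin{definition}
Let $v=(x,y)\in Y$. An arc whose length differs from $R$ by less than
$\epsilon$ is \emph{forward} at $v$ if it goes from $x$ to $y$, and
\emph{backward} at $v$ if it goes from $y$ to $x$. A geodesic arc of length
$R+\log4$ is \emph{crossing} at $v$ if it goes from $ix$ to $-iy$.
\end{definition}

\begin{lemma}[Pants Lemma]\label{pants}
Let $A,B,C$ be forward, backward and crossing at $v$, respectively. Suppose
that one of $A,B$ has length $R$, or that $A,B$ are the two halves of a good
curve. Then they determine good pants $\Pi(A,B,C)$ with cuffs $[AB]$,
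$[C\bar A]$, $[\bar B\bar C]$. Thus
\[
\partial\Pi(A,B,C)=[AB]-[A\bar C]-[CB].
\]
\end{lemma}

\begin{proof}
Let $a,b$ be the lengths of $A,B$. The loop $AB$ follows the flow except for at
most four jumps of size $O(\eta)$. By the Anosov closing lemma it stays
$O(\eta)$-close in $X$ to $\gamma=[AB]$, which has length $a+b+O(\eta)$. Lift
$C$ to the hyperbolic plane. Up to errors $O(\eta)$ in position and angle, it
leaves one lift of $\gamma$ orthogonally on the left and reaches another
orthogonally from the left. Since $C$ is long, these two lifts have a common
perpendicular whose ends are $O(\eta)$-close to those of $C$. This is a third
connection with
\[
w=R+\log4+O(\eta),\qquad s_1=a+O(\eta),\qquad s_2=b+O(\eta).
\]
By \eqref{cuff}, the other cuffs $[C\bar A]$ and $[\bar B\bar C]$ have lengths
$a+R+O(\eta)$ and $b+R+O(\eta)$. Their half-lengths are within
$\epsilon/2+O(\eta)<\epsilon$ of $R$. The same bound holds for $\gamma$ if $a$
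or $b$ equals $R$. In the remaining case $\gamma$ is good by assumption.
\end{proof}

\subsection{Random arcs}
Let $x,y\in X$ and $|L-R|\le2$. Take geodesic segments of length $\eta$
orthogonal to $x$ and $y$ and centred at their base points. Consider the
orthogeodesics that leave the first segment on the side of $x$, reach the
second in the direction of $y$, and have length in $[L,L+\eta]$. By
Corollary~\ref{convex} there are $\asymp\eta^3e^R$ of them. Choose one
uniformly and shorten it to length $L$. We call the result a \emph{random arc}
of length $L$ from $x$ to $y$. Its ends are within $2\eta$ of $x$ and $y$.

Join each point of $M$ to a base point by a fixed path of length at most
$\operatorname{diam}M$. Every path in $M$ then closes up to an element of
$\pi_1(M)$, which we call its \emph{label}. Labels multiply under
concatenation, and paths of length at most $t$ have $O(e^t)$ labels.

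Arcs with a given label have lifts that start in one fixed ball of bounded
radius and end in another. These balls meet $O(1)$ lifts of the two segments
above, and two lifts have at most one common perpendicular. Hence
\begin{equation}\label{spread}
\Pr(\text{a random arc has a given label})=O(\eta^{-3}e^{-R}).
\end{equation}

\begin{lemma}[Label Lemma]\label{labels}
For each $\Pi\in\PPi$ there is a set $S\subset\pi_1(M)$ with $O(R^2)$ elements
such that, whenever $\Pi=\Pi(A,B,C)$, every subarc of $A$, $B$ or $C$ has its
label in $S$.
\end{lemma}

\begin{proof}
Each of the loops $A\bar C$ and $CB$ is freely homotopic to the reverse of a
cuff of $\Pi$, and exceeds it in length by at most $\log4+O(\eta)<2$. Fix a
lift of that cuff, and lift the loop to a path invariant under the
corresponding translation. The translation moves each point of this path by at
most its translation length plus $2$. So the path stays within bounded distance
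of the axis. Every subarc therefore has a lift in a bounded neighbourhood of a
fixed segment of the axis of length $O(R)$. Such a neighbourhood contains
$O(R)$ lifts of the base point, and the label is determined by two of them.
\end{proof}

\subsection{The Filling Lemma}
Let $\K$ be the simplicial complex whose simplices are the finite subsets of
$Y$ of diameter at most $15\eta$. We use oriented integral chains. An edge is
\emph{short} if its length is at most $5\eta$. Replacing edges by shortest
geodesics turns a $1$-cycle of $\K$ into a $1$-cycle in $Y$. The next lemma is
a discrete form of the linear isoperimetric inequality in a compact manifold.

\begin{lemma}[Filling Lemma]\label{filling}
Let $z$ be a $1$-cycle of short edges that vanishes in $H_1(Y,\Z)$. Then
$z=\partial\tau$ for a $2$-chain $\tau$ of $\K$ with
$\|\tau\|_1=O(\eta^{-2}\|z\|_1)$.
\end{lemma}

\begin{proof}
Fix $r>0$, depending only on $Y$, such that balls of radius $10r$ are convex
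and their radial contractions are $2$-Lipschitz. We regard a geodesic of length
at most $3r$ as a chain by dividing it equally into the least possible number
of short edges. A loop of $O(1/\eta)$ short edges in such a ball bounds
$O(\eta^{-2})$ triangles of $\K$: contract it radially in $O(1/\eta)$ steps,
each moving points by at most $5\eta$.

Fix a finite $r$-dense subset of $Y$, and let $v^*$ be a point of it nearest to
$v$. For each edge $(v,w)$ of $z$, fill the geodesic quadrilateral $vww^*v^*$
as above. The sides $vv^*$ cancel because $z$ is a cycle. It remains to fill a
null-homologous cycle $z^*$ in a fixed finite graph, whose edges are the
geodesics of length at most $3r$ between points of the dense set. In this graph
$\|z^*\|_1\le\|z\|_1$.

The cycles of the graph that vanish in $H_1(Y,\Z)$ form a free abelian group of
finite rank. In a fixed basis, $z^*$ has coordinates $O(\|z\|_1)$. Each basis
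element bounds a fixed chain of geodesic triangles with sides at most $3r$, and
each of these is filled by $O(\eta^{-2})$ triangles of $\K$.
\end{proof}

\section{Proof of the Correction Theorem}\label{sec:proof}
We first define the cocycle $\theta$. We then express every good curve as a
value of $\theta$, and finally we construct and estimate $\beta$.

\subsection{The cocycle}
Choose the following random arcs, all independently. For each vertex
$v=(x,y)$ of $\K$, let $C_v$ be a random arc of length $R+\log4$ from $ix$ to
$-iy$. For each unoriented edge $e$, pick one of its ends $(x,y)$, and let
$A_e$ and $B_e$ be random arcs of length $R$ from $x$ to $y$ and from $y$ to
$x$. Then $A_e$ is forward and $B_e$ is backward at every vertex of every
simplex containing $e$. We call all these the \emph{reference arcs}. Only
finitely many of them will be used.

For $A$ forward at $v$ and $B$ backward at $v$, put
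\[
F_v^+(A)=[A\bar C_v],\qquad F_v^-(B)=-[C_vB].
\]
In this notation the Pants Lemma says that
\begin{equation}\label{basic}
\partial\Pi(A,B,C_v)=[AB]-F_v^+(A)+F_v^-(B).
\end{equation}
For an oriented edge $(v,w)$ with underlying edge $e$, define
\[
\theta(v,w)=F_w^+(A_e)-F_v^+(A_e)\in\Z\Gamma .
\]
This is antisymmetric in $v$ and $w$, so it extends linearly to $1$-chains.

\begin{lemma}[Edge Lemma]\label{edge}
Let $(v,w)$ be an edge. Let $D$ be an arc that is forward at both $v$ and $w$
(sign $+$), or backward at both (sign $-$). Then
\[
F_w^\pm(D)-F_v^\pm(D)-\theta(v,w)
\]
is the boundary of a signed sum of at most four good pants $\Pi(A,B,C)$, in
which every arc other than $D$ is a reference arc.
\end{lemma}

\begin{proof}
Put $Q(A,B)=\Pi(A,B,C_v)-\Pi(A,B,C_w)$. By \eqref{basic},
\[
\partial Q(A,B)=\big(F_w^+(A)-F_v^+(A)\big)-\big(F_w^-(B)-F_v^-(B)\big).
\]
If $D$ is backward, take $-Q(A_e,D)$. If $D$ is forward, take
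$Q(D,B_e)-Q(A_e,B_e)$. All these pants are good, since $A_e$ and $B_e$ have
length $R$.
\end{proof}

\begin{corollary}\label{cocycle}
For each triangle $\Delta$ of $\K$, the multi-curve $\theta(\partial\Delta)$ is
the boundary of a signed sum of at most twelve good pants, each made of three
reference arcs.
\end{corollary}

\begin{proof}
Take $D=A_e$ for one edge $e$ of $\Delta$, and apply the Edge Lemma to all
three edges. The terms $F^+(D)$ cancel in the sum.
\end{proof}

\subsection{The Sliding Lemma}
Let $\gamma$ be a good curve of half-length $l$. Fix antipodal tangent vectors
$x,y$ of $\gamma$. They cut it into halves $A$, from $x$ to $y$, and $B$, from
$y$ to $x$. Let $E_\gamma$ be a random arc of length $l$ from $y$ to $-y$,
independent of all other choices. Consider the path
\[
\sigma=B\,A\,E_\gamma\,\bar A\,\bar B:[0,5l]\to X .
\]
It runs once around $\gamma$, along $E_\gamma$, and once around $\bar\gamma$.
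It follows the flow except for jumps of size at most $2\eta$ at the times $2l$
and $3l$. At the times $0,l,\dots,5l$ we give it the values
$y,\,x,\,y,\,-y,\,-x,\,-y$.

Put $n=\lceil2R/\eta\rceil$ and $t_j=jl/n$. For $0\le j\le4n$, let the
\emph{window} $D_j$ be the arc traced by $\sigma$ on $(t_j,t_j+l)$, and put
\[
v_j=\big(\sigma(t_j),\sigma(t_j+l)\big),\qquad
v_j'=\big(\sigma(t_j+l),\sigma(t_j)\big).
\]
Consecutive points of either sequence are at distance at most
$3\sqrt2\,\eta<5\eta$. We have
\[
v_n=v_0'=(x,y)=:u,\qquad v_{3n}=v'_{4n}=(-y,-x)=:u' .
\]
So we obtain two paths of short edges from $u$ to $u'$, and hence a cycle:
\[
p^+=\sum_{j=n}^{3n-1}(v_j,v_{j+1}),\qquad
p^-=\sum_{j=0}^{4n-1}(v'_j,v'_{j+1}),\qquad
\lambda_\gamma=p^--p^+ .
\]
The cycle $\lambda_\gamma$ does not depend on the reference arcs.

\begin{lemma}[Sliding Lemma]\label{sliding}
The two projections of $\lambda_\gamma$ to $M$ are homologous to $\bar\gamma$
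and $\gamma$, respectively. Moreover, there is a signed sum $\beta_\gamma$ of
good pants with
\[
\partial\beta_\gamma=2\gamma-\theta(\lambda_\gamma).
\]
Its terms are the two pants $\Pi(A,B,C_u)$ and $\Pi(\bar A,\bar B,C_{u'})$ and,
for each $j$, at most eight pants made either of $D_j$ and two reference arcs
or of three reference arcs.
\end{lemma}

\begin{proof}
The first coordinates of $p^-$ and $p^+$ trace $\sigma$ on $[l,5l]$ and
$[l,3l]$, and the difference is $\bar\gamma$. The second coordinates trace
$\sigma$ on $[0,4l]$ and $[2l,4l]$, and the difference is $\gamma$. This proves
the first claim.

The window $D_j$ is forward at $v_j$ and $v_{j+1}$. It differs from $D_{j+1}$
only by pieces of length $O(\eta)$ at its ends, so
$F^+_{v_{j+1}}(D_j)=F^+_{v_{j+1}}(D_{j+1})$. Write $\sim$ for equality modulo
the boundaries supplied by the Edge Lemma. That lemma gives
\[
F^+_{v_{j+1}}(D_{j+1})-F^+_{v_j}(D_j)\sim\theta(v_j,v_{j+1}).
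\]
Sum over $n\le j<3n$. Since $D_n=A$ and $D_{3n}=\bar A$, we get
\[
F^+_{u'}(\bar A)-F^+_u(A)\sim\theta(p^+).
\]
In the same way $D_j$ is backward at $v_j'$ and $v'_{j+1}$, with $D_0=B$ and
$D_{4n}=\bar B$. Summing over $0\le j<4n$ gives
\[
F^-_{u'}(\bar B)-F^-_u(B)\sim\theta(p^-).
\]
Finally $[AB]=\gamma$ and $[\bar A\bar B]=-\gamma$, so \eqref{basic} yields
\[
\partial\big(\Pi(A,B,C_u)-\Pi(\bar A,\bar B,C_{u'})\big)
\sim2\gamma+\theta(p^+)-\theta(p^-)=2\gamma-\theta(\lambda_\gamma).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{correction}}
Write $\nu=\sum\nu(\gamma)\gamma$ in the chosen basis, and put
\[
z=(2g-2)\sum\nu(\gamma)\lambda_\gamma .
\]
By the Sliding Lemma, both projections of $\sum\nu(\gamma)\lambda_\gamma$ to
$M$ are null-homologous. The kernel of $H_1(X,\Z)\to H_1(M,\Z)$ is cyclic of
order $2g-2$, so $z$ vanishes in $H_1(Y,\Z)=H_1(X,\Z)^2$. Also
$\|z\|_1=O(ne^{2R}\|\nu\|_\infty)$.

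For each of the finitely many outcomes of the arcs $E_\gamma$, fix a chain
$\tau$ with $\partial\tau=z$ as in the Filling Lemma. Thus $\tau$ is
independent of the reference arcs. Applying Corollary~\ref{cocycle} to its
triangles gives $\beta_\tau$ with $\partial\beta_\tau=\theta(z)$. Define
\[
\beta=(2g-2)\sum\nu(\gamma)\beta_\gamma+\beta_\tau .
\]
Then $\partial\beta=(4g-4)\nu$, which is (1). The number of terms of $\beta$,
counted with multiplicity, is
\begin{equation}\label{terms}
O(\eta^{-2}ne^{2R}\|\nu\|_\infty)=O(R\epsilon^{-6}e^{2R}\|\nu\|_\infty),
\end{equation}
which gives (2).

To prove (3), fix $\Pi$ and take $S$ from the Label Lemma. We bound the
expected number of terms of $\beta$ equal to $\Pi$. By \eqref{spread}, a random
arc has its label in $S$ with probability $O(p)$, where
\[
p=R^2\eta^{-3}e^{-R}.
\]
Once the arcs $E_\gamma$ are fixed, it is determined which reference arcs occur
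in each term. Those within one term are independent, since they play different
roles (forward, backward, crossing). There are three kinds of terms.

\smallskip\noindent\textbf{Three reference arcs.}
Given the arcs $E_\gamma$, such a term equals $\Pi$ with probability $O(p^3)$.
By \eqref{terms}, these terms contribute
$O(\eta^{-2}ne^{2R}p^3\|\nu\|_\infty)$.

\smallskip\noindent\textbf{Two halves of a curve and one reference arc.}
The curve must be a cuff of $\Pi$. So only $O(1)$ curves $\gamma$ matter, and
these terms contribute $O(p\|\nu\|_\infty)$.

\smallskip\noindent\textbf{A window and two reference arcs.}
Fix $j$. The window $D_j$ consists of a subarc of $\gamma$ or $\bar\gamma$ of
length $s+O(1)$, and an initial or terminal subarc of $E_\gamma$ of length
$R-s+O(1)$. Here $s\in[0,R]$ depends only on $j$. If the term equals $\Pi$,
both subarcs have their labels in $S$.

The curve $\gamma$ is determined by the labels of the first subarc and of its
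complement, which has length $2R-s+O(1)$. So only $O(R^2e^{2R-s})$ curves
$\gamma$ can contribute. Fix one of them. The rest of $E_\gamma$ has length
$s+O(1)$, so the label of $E_\gamma$ must lie in a fixed set of $O(R^2e^s)$
elements. By \eqref{spread}, this has probability $O(e^sp)$. (If one of the two
subarcs is empty, the corresponding bound holds trivially.) The two reference
arcs give a further factor $O(p^2)$. The powers of $e^s$ cancel, and after
summing over $j$ these terms contribute $O(nR^2e^{2R}p^3\|\nu\|_\infty)$.

\smallskip
Since $n=O(R/\eta)$, the three contributions together give
\[
\E|\beta(\Pi)|=O\big(R^9\eta^{-12}e^{-R}\|\nu\|_\infty\big)
\le\epsilon^{-26}e^{-R}\|\nu\|_\infty .
\]
This proves (3), and with it Theorems~\ref{correction}, \ref{covers} and
\ref{main}. \qed

\end{document}
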